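\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\SO}{\mathrm{SO}(3)}

\begin{document}

\title[Topology of classes of cubic Morse polynomials]{Topology of isotopy classes of Morse polynomials of degree three on $\R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the homotopy types of all 37 isotopy classes of degree three Morse polynomials $\R^3\to\R$ with nonsingular principal parts, which were enumerated by Vassiliev. We also complete his count of {\em strictly} Morse polynomials by removing the assumption that all critical points are real. There are exactly 2553 isotopy classes of them, and we find the homotopy type of each. The main tool is a cell complex dual to the set of polynomials taking a real value at a non-real critical point.
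\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}
The first two questions about the complement of a caustic are how many components it has and what their topology is. For cubic polynomials in three variables, V.~A.~Vassiliev \cite{V1} proved that there are 37 isotopy classes of Morse polynomials. He also found 2258 isotopy classes of strictly Morse polynomials {\em all of whose critical points are real}, each homotopy equivalent to $\SO$. We answer both questions for both kinds of polynomials, with no restriction on the critical points.

\begin{definition}[see \cite{V1}]
We consider real cubic polynomials on $\R^3$ whose principal parts define smooth curves in $\C P^2$. The {\em type} of a polynomial is $\Xi_1$ or $\Xi_2$, according to the number of real components of this curve. A polynomial is {\em Morse} if its real critical points are non-degenerate, and {\em strictly Morse} if it also takes distinct values at them. {\em Isotopy classes} are the connected components of the spaces of such polynomials. The {\em passport} lists the numbers of real critical points of indices $0,1,2,3$. Their total number is denoted by $k$.
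\end{definition}

When the passport does not identify a class, we use the invariant Card of \cite{V1}. A dagger marks a pair of classes exchanged by the {\em up-down involution} $f(x)\mapsto-f(-x)$.

Let $\LL_r=\SO\times_{\Z_3}\Gamma_r$, where $\Gamma_r$ is a wedge of $3r$ circles freely permuted by $\Z_3$. Thus $\LL_0=\SO/\Z_3$ is the lens space $L(6,1)$. Let $\mathcal K$ be the union of two Klein bottles glued along a simple closed curve that is one-sided in both.

\begin{theorem}\label{t1}
The homotopy types of the 37 isotopy classes of Morse polynomials are given in Table \ref{tab1}. In particular, the universal covering of every class is homotopy equivalent to $S^3$.
\end{theorem}

\begin{table}[ht]
\caption{Homotopy types of classes of Morse polynomials}\label{tab1}
\small
\begin{tabular}{|c|l|l|l|}
\hline
$k$ & Classes of type $\Xi_1$ & Classes of type $\Xi_2$ & Homotopy type\\ \hline
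0 & $(0,0,0,0)$ & & $\LL_0$\\ \hline
2 & $(1,1,0,0)^\dagger$ & $(0,1,1,0)$ & $\LL_0$\\
 & $(0,1,1,0)$ & & $\SO\times S^1$\\ \hline
4 & $(1,1,1,1)$, $(1,2,1,0)^\dagger$ & $(1,2,1,0)^\dagger$ & $\SO\times S^1$\\
 & $(0,2,2,0)$ & & $\SO\times T^2$\\
 & & $(0,2,2,0)$ & $\SO\times\mathcal K$\\ \hline
6 & $(1,2,2,1)$, $(1,3,2,0)^\dagger$ & $(1,3,2,0)^\dagger$, Card 665 & $\SO\times S^1$\\
 & Card $630^\dagger$ & & $\LL_1$\\
 & & Card 952 & $\LL_2$\\ \hline
8 & Card $54$, $72$, $432^\dagger$ & Card $504^\dagger$, $945^\dagger$ & $\LL_0$\\
 & Card $783^\dagger$, $1233$ (two) & Card $324^\dagger$, $1413^\dagger$ & $\SO$\\ \hline
\end{tabular}
\end{table}

\begin{theorem}[see \S\ref{strict}]\label{t2}
There are exactly 2553 isotopy classes of strictly Morse polynomials, distributed as in Table \ref{tab2}. Of these, 2470 are homotopy equivalent to $\SO$, 79 to $\SO\times S^1$, and four to $L(6,1)$.
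\end{theorem}

\begin{table}[ht]
\caption{Numbers of classes of strictly Morse polynomials}\label{tab2}
\begin{tabular}{|l|c|c|c|c|c|c|}
\hline
$k$ & 0&2&4&6&8 (by \cite{V1})&Total\\ \hline
$\Xi_1$ &1&3&7&114&842&967\\ \hline
$\Xi_2$ &0&2&14&154&1416&1586\\ \hline
\end{tabular}
\end{table}

\subsection{Local theory of caustics}
Let $\Theta$ be the space of real polynomials
\begin{equation}\label{vers}
\tfrac13\sum x_i^3-Ax_1x_2x_3+\lambda_0+\sum\lambda_ix_i+\sum_{i<j}\lambda_{ij}x_ix_j,\qquad A^3\ne1,
\end{equation}
that is, the standard miniversal deformation of $P_8$ singularities. Let $\Theta_\C$ be its complexification.

For the singularities $A_\mu$, $D_\mu$ and $E_6$, V.~D.~Sedykh proved that every component of the complement of the caustic is homotopy equivalent to a point or a circle; see \cite[Theorem 1]{V2}. Vassiliev \cite{V2} showed that this fails for $P_8$, by finding a homologically non-trivial Klein bottle in a component with passport $(0,2,2,0)$. Problem 2 of \cite{V1} asks for the topology of all the classes, and Theorem \ref{t1} answers it. The next theorem answers Problem 1 of \cite{V1}.

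\begin{theorem}[see \S\ref{mini}]\label{t3}
The complement of the caustic in $\Theta$ has exactly 53 components. Each of the eight classes marked $\SO$ in Table \ref{tab1} contains three of them, and every other class contains one.
\end{theorem}

\subsection{On the structure of the work}
In \S\ref{main} we construct the dual complex. In \S\S\ref{s8}--\ref{s2} we compute it for all classes and prove Theorem \ref{t1}. Theorems \ref{t2} and \ref{t3} are proved in \S\S\ref{strict} and \ref{mini}.

We use the following results of \cite{V1}, whose proofs there rely on a computer: the list of 37 classes, the intersection matrices for $k=8$, and the invariance of all classes with $k<8$ under reflections of $\R^3$. The encoding of real polynomials by vanishing cycles, and of their surgeries by Picard--Lefschetz formulas, is also Vassiliev's \cite{V0,V1}. Our tables were computed by hand from formulas (\ref{conj}) and (\ref{cross}) below. Remark \ref{card} gives an independent check of them.

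\subsection*{A notation}
The letters $a,b,o,\check o$ denote real critical points of indices $1,2,0,3$ respectively. A check over the name of a chamber denotes its up-down image.

\section{Main construction}\label{main}

\subsection{The Lyashko--Looijenga map}\label{facts}
We use three known facts.

(a) Each of our polynomials is affinely equivalent to an element of $\Theta$, which is unique up to the group $S_3$ permuting the coordinates. This follows from the uniqueness of the real Hesse normal form \cite{BM}. Hence an isotopy class meeting $\Theta$ in a set $\Omega$ is homotopy equivalent to $\SO\times_{\Z_3}\Omega$. Suppose that $\Z_3$ acts freely and that $\Omega/\Z_3$ has the homotopy type of a complex of dimension at most 3. Then the class is homotopy equivalent to $\SO\times(\Omega/\Z_3)$, because $\Z_3$ lifts to $\mathrm{SU}(2)$.

(b) The eight square-free monomials form a basis of the Jacobian algebra of every $f\in\Theta_\C$. So, near $f$, the space $\Theta_\C$ is the product of the miniversal deformations of the critical points of $f$. The map $\Theta_\C\to\mathrm{Sym}^8\C$ sending $f$ to its critical values is a finite covering over the configurations of distinct points \cite{J1,J2}.

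(c) Suppose that two polynomials in $\Theta_\C$ have the same eight distinct critical values and, for one system of paths, the same intersection matrix up to the signs of the cycles. Then they are affinely equivalent \cite[Theorem 7.1 and \S5]{HR}. The equivalence is unique, since the critical points affinely span $\C^3$. It is therefore real if both polynomials are real; compare \cite{V1}.

\begin{lemma}[cf. \cite{J2}]\label{proper}
Let disjoint discs $D_j$ contain $\mu_j$ critical values of $f$, with $\sum\mu_j=8$. Suppose that the lattice of cycles vanishing over each $D_j$ is definite. Then the component of $f$ in the preimage of $\prod\mathrm{Sym}^{\mu_j}D_j$ is proper over this product.
\end{lemma}

\begin{proof}
Under the monodromy in this component, the basic vanishing cycles stay in finite root systems. So the monodromy group is finite. The radical of the Milnor lattice is the first homology of the elliptic curve at infinity. Hence the period ratio of this curve is a finitely valued holomorphic function off the discriminant, with values in the unit disc.

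Its symmetric functions are bounded, so they extend across the discriminant. By the maximum principle, over any compact set the period ratio stays in a compact part of the disc. Therefore $A$ stays in a compact part of $\{A^3\neq1\}$. Then $\lambda$ is bounded by quasihomogeneity, because all critical values vanish only for $\lambda=0$.
\end{proof}

\subsection{Data of a real polynomial}
Let $f\in\Theta$ have distinct critical values. Identify the groups $H_2(f^{-1}(t))$ for all real non-critical $t$, by transport along a thin strip just above the real axis. The intersection form is negative semidefinite, and each vanishing cycle $\delta$ defines the reflection $s_\delta x=x+\langle x,\delta\rangle\delta$.

Let $\Delta_i$ be the cycle vanishing along the strip at the $i$th real critical point, and write $s_i=s_{\Delta_i}$. Put $\varepsilon_i=1$ if the index of this point is odd, and $\varepsilon_i=-1$ if it is even. Let $U$ be the lattice of cycles vanishing in the open upper half-plane. We order its distinguished bases from left to right. They are related by the moves $(u,v)\mapsto(v,s_vu)$ and by sign changes.

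A {\em gap} is a component of $\R$ minus the real critical values. We denote it by the set $I$ of real critical points lying below it. Complex conjugation in the fibres over the gap defines an involution $c_I$. The {\em data} of $f$ consist of the signs $\varepsilon_i$, the distinguished bases of $U$, and the quantities
\[
g_{ij}=\langle\Delta_i,\Delta_j\rangle,\quad m_i(u)=\langle u,\Delta_i\rangle,\quad h(u,v)=\langle u,v\rangle,\quad q_I(u,v)=\langle u,c_Iv\rangle
\]
for $u,v\in U$. We consider them up to the signs of the $\Delta_i$. If $i$ is the lowest point outside $I$, then the Morse lemma and the Picard--Lefschetz formula give
\begin{equation}\label{conj}
c_I\Delta_i=\varepsilon_i\Delta_i,\qquad c_{I\cup i}=s_ic_I,\qquad q_{I\cup i}=q_I+\varepsilon_i\,m_i\otimes m_i .
\end{equation}
So the data determine the whole intersection matrix. The up-down involution reverses the order of the real points and of the bases, and changes all signs $\varepsilon_i$.

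\begin{lemma}\label{def}
The lattice $U$ is negative definite.
\end{lemma}

\begin{proof}
Otherwise $U$ contains a radical vector $r\neq0$. The vector $c_\emptyset r$ belongs to the lattice vanishing in the lower half-plane, so $r$ and $c_\emptyset r$ span the radical over $\mathbb Q$. The Seifert form is triangular in a distinguished basis and skew-symmetric on the radical. Hence it vanishes on the radical. But it is non-degenerate there, because the radical is the fixed lattice of a monodromy operator of finite order.
\end{proof}

\subsection{Chambers and walls}
\begin{definition}
A {\em phantom point} is a non-real critical point with a real critical value. Stratify the Morse polynomials in $\Theta$ by the number and the singularity types of their phantom points, taking the strata to be connected. Open strata are {\em chambers}, and strata of codimension one are {\em walls}.
\end{definition}

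\begin{lemma}\label{contr}
Every stratum is contractible. The same holds for its part defined by a fixed order of the values at the real critical points, if this part is non-empty.
\end{lemma}

\begin{proof}
Contract the critical values lying in the two open half-planes homothetically to $\pm\sqrt{-1}$. By fact (b) and Lemmas \ref{proper} and \ref{def}, this lifts to a deformation retraction of the stratum onto a subset $\sigma_0$.

The values at the real points and at the phantom pairs are local coordinates on $\sigma_0$. Two neighbouring values can meet and pass each other within $\sigma_0$ exactly when their vanishing lattices are orthogonal, and this does not change the cycles.

Number these points and pairs. Each component of the resulting finite covering of $\sigma_0$ is then homeomorphic to a convex cone, defined by the inequalities between the non-orthogonal ones. The deck group of the component is finite and acts on this cone freely and linearly, so it is trivial. Fixing an order only adds linear inequalities.
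\end{proof}

Thus the data are constant in a chamber. The orders of real critical values occurring in it are the linear extensions of the partial order generated by the pairs with $g_{ij}\ne0$. We write $i\to j$ if $i$ lies below $j$ and $g_{ij}=1$.

By fact (c), chambers with isomorphic data form one $S_3$-orbit, which we call their {\em kind}. The stabilizer of a chamber is the symmetry group of its data.

Near $\sigma_0$, the non-real critical values of a chamber are those of a versal deformation of simple singularities with lattice $U$. So every distinguished basis of $U$ occurs in the chamber, and every root is the last vector of such a basis. The corresponding critical value can be brought down to a gap $I$. It meets its conjugate there at a phantom pair exactly when $q_I(u,u)=0$. In that case we call the root $u$ {\em null} in $I$.

Call a real point $i$ {\em active} for $u$ if $m_i(u)\ne0$. A phantom value can pass the inactive points and no others. So a wall is specified by $\pm u$ and by the set $J$ of active points in $I$. We denote it by $u^J$. We write $u^l$ if $J$ is empty, and $u^r$ if $J$ consists of all the active points.

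\smallskip\noindent{\em Crossing a wall.}
Take a distinguished basis ending with $u$. Put $\bar u=c_Iu$ and $\bar m_j=\langle u,c_I\Delta_j\rangle$; these numbers are computed from (\ref{conj}). The crossing replaces $u$ by $\bar u$. For $j\notin I$, the path to the $j$th value is pulled across both cycles, so $\Delta_j$ becomes $s_us_{\bar u}\Delta_j$. Hence, for the other basic vectors $v$ and for $i\in I$, $j\notin I$,
\begin{equation}\label{cross}
\begin{gathered}
h'(v,\bar u)=q_I(v,u),\qquad q'_I(v,\bar u)=h(v,u),\\
g'_{ij}=g_{ij}+m_i(u)m_j(u)+\bar m_i\bar m_j,\qquad m_i'(\bar u)=\bar m_i,\qquad m'_j(\bar u)=-\bar m_j,\\
m'_j(v)=m_j(v)+h(v,u)\,m_j(u)+q_I(v,u)\,\bar m_j .
\end{gathered}
\end{equation}
All other entries of $g,m,h,q_I$ are unchanged. If the crossing reproduces the same data and the same wall, then a transposition in $S_3$ preserves the wall and exchanges its sides. We call such a wall a {\em mirror} wall.

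\smallskip\noindent{\em Cancelling two points.}
Let $i\to j$ be the two lowest points outside $I$. By Lemma \ref{proper}, they can collide and leave $\R^3$. The new upper and lower cycles form a distinguished basis of this $A_2$ lattice and are exchanged by $c_I$. So the upper one is $u=\Delta_i+\Delta_j$, and it is appended to the basis of $U$. We have $q_I(u,u)=\varepsilon_i$ and $q_I(v,u)=-\varepsilon_im_j(v)$. Every later cycle $\Delta$ becomes $s_u\Delta$.

\subsection{The dual complex}\label{dual}
In none of the chambers found below does $q_I$ vanish identically on an irreducible root subsystem of rank three. So all phantom points are of class $A_1$ or $A_2$.

A phantom $A_2$ pair has the transversal model $\R\times\C\ni(\tau,\zeta)$, with walls $|\tau|=|\mathrm{Im}\,\zeta^{3/2}|$. Its dual cell is a 3-ball, which we call a {\em spindle}. It has two {\em poles} and three {\em equatorial} vertices. Each pole is joined to each equatorial vertex, and the boundary consists of three squares.

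By Lemma \ref{contr}, the set $\Omega$ is equivariantly homotopy equivalent to the dual complex $K$ of its stratification. The vertices of $K$ are the chambers, its edges are the walls, and all its cells are products of segments and spindles. The cells at a vertex are read from the data as follows.

Roots $u_1,\dots,u_p$ that are null in gaps $I_1\subset\dots\subset I_p$ span a cube if they form a final segment of a distinguished basis. Suppose that two neighbours $u,v$ in this sequence can be placed in one gap $I$. There are three cases.
\begin{itemize}
\item If $h(u,v)=q_I(u,v)=0$, they pass through each other, and both orders give the same cube.
\item If exactly one of these two numbers is non-zero, they collide at a phantom $A_2$ pair. If $h\neq0$, our vertex is a pole of the spindle, and its link there is a triangle. If $q_I\ne0$, it is equatorial, and its link is a {\em bigon} whose sides correspond to the two orders.
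\item If both numbers are non-zero, they cannot collide in $\Omega$. Indeed, the four cycles have a connected diagram, so they could only vanish together at one real point.
\end{itemize}

The complex $K$ is regular. To see this, identify the groups $H_3(\C^3,\{\mathrm{Im}f\gg0\})$ over each of the two contractible components of $\Theta$. For a stratum $\sigma$, let $T(\sigma)$ be the span of the upward thimbles starting in the open upper half-plane. If a chamber $C$ adjoins $\sigma$, then $T(C)/T(\sigma)$ is a sublattice of the sum of the local lattices of the phantom points.

For an $A_1$ pair, this sublattice is one of the two summands. For an $A_2$ pair, it is one of the two summands if $C$ is a pole. If $C$ is equatorial, it is the sum of a root line from each summand, and the three equatorial vertices give different lines in both summands. So the vertices of any cell are distinct. Moreover,
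\begin{equation}\label{cap}
T(C)\cap T(C')=T(\sigma)
\end{equation}
whenever $C,C'$ are the ends of the edge dual to $\sigma$, or the two poles or two equatorial vertices of the spindle dual to $\sigma$.

We simplify $K$ by the usual link argument of combinatorial Morse theory \cite{BB}. A vertex with contractible link can be {\em deleted}, with all cells containing it, without changing the homotopy type. We always delete whole kinds, one vertex at a time, so the resulting subcomplex is $S_3$-invariant.

The number of vertices of a cell is prime to 3. So $\Z_3$ acts freely on $K$ unless it fixes a chamber. This will happen only where we say so.

\begin{lemma}\label{parity}
Along a generic loop in an isotopy class of Morse polynomials, the number of walls crossed has the same parity as the permutation of the real critical points.
\end{lemma}

\begin{proof}
The loop corresponds to a path in $\Theta$ whose ends differ by an element of $\Z_3$. Consider the determinant of the values of the eight square-free monomials at the eight critical points. It is non-zero by fact (b), and it is either always real or always purely imaginary. So it keeps its sign along the path. Since $\Z_3$ permutes the monomials evenly, the permutation of all eight points is even. Its restriction to the non-real points has the parity of the number of walls crossed.
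\end{proof}

In particular, this number is even for every loop of strictly Morse polynomials. This answers the second question in Problem 2B of \cite{V1} in the negative.

\section{Polynomials with eight real critical points}\label{s8}

There are no walls for $k=8$. The 15 intersection graphs of \cite{V1} can be described as follows.

Ten of them consist of two points $b_0<a_0$ with $g=-2$ and three {\em arms} $(a_i,b_i)$. Each arm is of one of three sorts.
\begin{itemize}
\item[$L$:] $a_i\to b_i$ and $a_i\to b_0,a_0$.
\item[$M$:] $a_i\to b_0,a_0$ and $b_0,a_0\to b_i$, with $g(a_i,b_i)=-1$.
\item[$R$:] $a_i\to b_i$ and $b_0,a_0\to b_i$.
\end{itemize}
The type is $\Xi_1$ exactly when the number of arms $M$ is odd. The up-down involution exchanges $L$ and $R$. The graphs $LLL$, $LLM$, $LMM$, $MMM$, $LMR$, $LLR$ have Card $945$, $783$, $324$, $54$, $1233$, $1413$ respectively.\footnote{In the figure of \cite{V1} for Card 783, one horizontal arrow closes an oriented cycle and must be reversed.}

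Up to the up-down involution, the other graphs contain a minimum $o$, with $g(o,j)=\varepsilon_j$ for all other points $j$. Besides $o$, they consist of:
\begin{itemize}
\item the tree $a_0\to b_i\leftarrow a_i$, $i=1,2,3$ (Card 432);
\item a hexagon of arrows $a\to b$, and a point $a'$ joined only to $o$ (Card 504);
\item the same hexagon, and a maximum $\check o$ with $g(j,\check o)=-\varepsilon_j$ (Card 72).
\end{itemize}

These last graphs, and also $LLL$, $MMM$ and $RRR$, have the symmetry group $S_3$. For them $\Omega$ is a single chamber, and the class is equivalent to $\LL_0$. For the other graphs, $\Omega$ consists of three chambers permuted by $\Z_3$, and the class is equivalent to $\SO$.

In \S\S\ref{s6}--\ref{s2} we cancel points in these graphs and list all chambers reached through walls. Together with the up-down images, this gives $9$, $7$, $4$ and $1$ different classes with $k=6,4,2,0$. By \cite{V1}, these are all the classes.

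In \S\S\ref{s6} and \ref{s4}, the points $o,\check o$ keep the above values of $g$ and have $m=0$, so we do not list their data. Indeed, $c_I\Delta_o=\sum_{i\in I}\Delta_i$ whenever $o\in I$. This gives $\bar m_o=0$ at each listed wall, and the same holds for $\check o$.

\section{Polynomials with six real critical points}\label{s6}

Here $U=\Z u$, and $K$ is a graph.

\subsection{Passport $(0,3,3,0)$}\label{0330}
Cancel the arm $L$ in the graph $L\xi\eta$, where $\xi,\eta\in\{L,M,R\}$. We get a chamber $[\xi\eta]$ with $q_\emptyset(u,u)=1$, in which $m=1$ at $b_0,a_0$ and $m=0$ elsewhere. Its only wall lies between $b_0$ and $a_0$.

At this wall, $\bar m=1$ at $b_0,a_0$, and $\bar m=-1$ at the other points joined to them. By (\ref{cross}), the wall leads to the chamber $(M\xi\eta)^*$ defined below, in which $(a_0,b_0)$ is the new arm $M$.

The chamber $(\xi\eta\zeta)^*$ has three arms $(a_i,b_i)$. The point $a_i$ is active, with $m=-1$, in the arms $L$ and $M$. The point $b_i$ is active, with $m=1$, in the arms $M$ and $R$. The arrows are $a_i\to b_i$ in the arms $L$ and $R$, and $a_i\to b_j$ for all active $a_i,b_j$ with $i\ne j$. Finally,
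\[
q_I(u,u)=2-\alpha-\beta,
\]
where $\alpha$ counts the active points $a$ outside $I$, and $\beta$ counts the active points $b$ inside $I$. So the walls are the following.
\begin{enumerate}
\item Each arm $M$ gives a wall with $\alpha=\beta=1$. It leads back to a chamber $[\,\cdot\,\cdot\,]$.
\item Each pair of arms from $\{L,M\}$ gives a {\em lower} wall, with $\alpha=2$. By (\ref{cross}), the two arms exchange their points $b$, and the arm of each of these points changes from $L$ to $M$ or conversely. So a pair $LL$ becomes $MM$ and conversely, while a pair $LM$ gives a mirror wall.
\item Symmetrically, each pair of arms from $\{M,R\}$ gives an {\em upper} wall, with $\beta=2$.
\end{enumerate}

The symmetries of these chambers are the permutations of equal arms. The kinds fall into the following connected sets, and the up-down image of the first set.
\begin{itemize}
\item Card 630: the kind $(LMM)^*$ is joined to $(LLL)^*$, $(LRR)^*$ and $[LM]$, and has two mirror walls.
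\item Card 952: the kind $(MMM)^*$ is joined to $[MM]$, $(LLM)^*$ and $(MRR)^*$. The last two are joined to $[LL]$ and $[RR]$ respectively, and have two mirror walls each.
\item Card 665: the kind $(LMR)^*$ is joined to $[LR]$ and has two mirror walls.
\end{itemize}

In the first two cases, the non-mirror edges form a tree whose centre $(LLL)^*$ or $(MMM)^*$ is fixed by $S_3$. There are three or six mirror edges respectively, permuted freely by $\Z_3$. This gives $\LL_1$ and $\LL_2$. In the third case the vertices $[LR]$ are leaves, and the rest of $K/\Z_3$ is a circle.

\subsection{Passports with an extremum}
Cancel an edge of the hexagon in the graph with Card 72 or 504. We get a chamber $Z$ with
\[
a_1,a_2\to b_1,b_2,\qquad m_{a_2}=1=-m_{b_2},\qquad q_\emptyset=0,
\]
and with the additional points $o,\check o$ or $o,a'$. Its walls are $u^l$ and $u^r$, and both are mirror walls. The first exchanges the roles of $b_1,b_2$, and the second those of $a_1,a_2$. So $K/\Z_3$ is a circle.

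Cancel $a_3\to b_3$ in the graph with Card 432. We get a chamber $B_1$ with the points $o$ and $a_1\to b_1\leftarrow a_0\to b_2\leftarrow a_2$. Here $q_\emptyset=0$, and the only active point is $a_0$, with $m_{a_0}=1$.

The only wall $u^l$ of $B_1$ leads to a chamber $B_2$, which differs from $B_1$ by $m_{b_1}=m_{b_2}=-1$. The other walls of $B_2$ are the two mirror walls $u^{a_0b_i}$. Both chambers have symmetry groups of order two. Again $K/\Z_3$ is homotopy equivalent to a circle.

\section{Polynomials with four real critical points}\label{s4}

\subsection{Passports with an extremum}\label{ext4}
Table \ref{tab3} defines six sets of data with two points $a<b$, where $g(a,b)=\gamma\in\{1,2\}$. It lists $m=(m_a,m_b)$ for the two basic vectors. The form $q_\emptyset$ has zero diagonal, and the columns $h$ and $q_\emptyset$ give the off-diagonal entries. In $W_\gamma$, the third root is $n=z-y$.

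\begin{table}[ht]
\caption{Chambers $V_\gamma$, $W_\gamma$, $Y_\gamma$}\label{tab3}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
&Basis&$h$&$q_\emptyset$&$m$ for $\gamma=2$&$m$ for $\gamma=1$\\ \hline
$V_\gamma$&$u_1,u_2$&$0$&$-1$&$(1,-1),(1,-1)$&$(1,0),(1,0)$\\
$W_\gamma$&$y,z$&$-1$&$0$&$(0,0),(-1,1)$&$(0,1),(-1,1)$\\
$Y_\gamma$&$y,n$&$0$&$-1$&$(0,0),(1,-1)$&$(0,1),(1,-1)$\\ \hline
\end{tabular}
\end{table}

For both values of $\gamma$, the walls $z^l,y^l,n^l$ of $W_\gamma$ are respectively the wall $u_i^l$ of $V_\gamma$ and the walls $y^l,n^l$ of $Y_\gamma$. They lie in a spindle with poles $W_\gamma$ and equator $V_\gamma,Y_\gamma,Y_\gamma$. The chamber $V_\gamma$ has a symmetry of order two that fixes all real critical points.

Cancelling $a_1\to b_1$ in $Z$ gives $V_2$, with the additional points $o,\check o$ or $o,a'$. The walls $n^r$ and $z^r$ of $W_2$ are the wall $u_i^r$ of $V_2$ and the wall $n^r$ of $Y_2$. Together with the wall of $y$, they lie in a second spindle of the same form.

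The link of $Y_2$ consists of two bigons joined at $y$. If the other vertex $Y_2$ of a spindle has been deleted, the corresponding bigon is reduced to one side. So all vertices $Y_2$ can be deleted.

What remains consists of squares $V_2W_2V_2W_2$. Each $W_2$ lies in one square, namely $(z^l,n^r)$. Each $V_2$ lies in two, namely $(u_1^l,u_2^r)$ and $(u_2^l,u_1^r)$. This is a closed chain of squares, so $K/\Z_3\simeq S^1$.

Cancelling $a_2\to b_2$ in $B_1$ gives $V_1$, with the additional points $o$ and $a'$, where $a'\to b$ is inactive. The only further walls are $z^r$ in $W_1$ and $n^r$ in $Y_1$. They are mirror walls exchanging the roles of $a$ and $a'$.

Delete $V_1$, whose link is a bigon. Each edge $y^l$ now lies in exactly two squares, one with $n^l$ and one with a mirror wall. Each square has two opposite edges $y^l$. This is a closed strip, so again $K/\Z_3\simeq S^1$.

\subsection{Passport $(0,2,2,0)$}
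Cancel two arms $L$ in $LL\xi$. We get a chamber $[\xi]$ with $U=2A_1$, whose two roots have $m=1$ at $b_0,a_0$ and $m=0$ elsewhere. Both roots are null between these two points, and the link of $[\xi]$ is a bigon.

Both walls lead to chambers $(M\xi)^*$. Here $(\xi\eta)^*$ has two arms, with arrows and active points as in \S\ref{0330}. Its lattice $U$ has a basis $(y,z)$ with $h(y,z)=-1$ and $q_I(y,z)=0$. We have $m(y)=1$ at the active points $a$, and $m(z)=1$ at the active points $b$; the other values are zero. With $n=z-y$,
\[
q_I(y,y)=1-\alpha,\qquad q_I(z,z)=1-\beta,\qquad q_I(n,n)=2-\alpha-\beta .
\]

The walls of $n$ obey rules (1)--(3) of \S\ref{0330}. The walls of $y$ and $z$ lead to the chambers of Table \ref{tab4} and their up-down images. In these chambers $U=2A_1$ has a basis $(v,u)$ with $q_\emptyset(u,u)=-1$ and $q_\emptyset(v,v)=q_\emptyset(v,u)=0$. The value of $m$ is $1$ at the listed points $a$, and $-1$ at the listed points $b$.

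\begin{table}[ht]
\caption{The remaining chambers with passport $(0,2,2,0)$}\label{tab4}
\small
\begin{tabular}{|c|l|l|l|}
\hline
&Arrows&Active for $v$; for $u$&Walls and where they lead\\ \hline
$D$&$a_1\to b_1\leftarrow a_2\to b_2$&$a_2$;\ \ $a_1a_2b_1$&$v^l$: $E$; \ $u^{a_1}$: mirror;\\
&&&$u^{a_2}$: $(LL)^*$; \ $u^r$: $(LR)^*$\\ \hline
$E$&$a_1\to b_1\leftarrow a_2\to b_2$&$a_2b_1b_2$;\ \ $a_1a_2b_1$&$v^l$: $D$; \ $u^r$: $\check D$;\\
&&&$u^{a_1},v^{a_2b_1}$: mirror;\\
&&&$u^{a_2},v^{a_2b_2}$: $(MM)^*$\\ \hline
$F$&$a_1,a_2\to b_1,b_2$&$a_2b_2$;\ \ all&$v^l,v^r$: mirror;\\
&&&$u^{a_1}$: $G$; \ $u^{a_2}$: $(LM)^*$;\\
&&&$u^{a_1a_2b_j}$: $\check G$, $(MR)^*$\\ \hline
$G$&$b_1\leftarrow a_2\to b_2$&$a_2b_1$;\ \ $a_1a_2$&$v^l$: mirror; \ $u^{a_1}$: $F$;\\
&&&$v^r,u^{a_2}$: $(LM)^*$\\ \hline
\end{tabular}
\end{table}

The kinds $E$ and $F$ are up-down invariant. The mirror walls $u^{a_1}$ and $v^l$ exchange the roles of $b_1,b_2$. The other mirror walls in the table exchange the roles of $a_1,a_2$.

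\begin{proposition}\label{torus}
For the class $(0,2,2,0)$ of type $\Xi_1$, we have $K/\Z_3\simeq T^2$.
\end{proposition}

\begin{proof}
The kinds are $[M]$, $(LL)^*$, $(RR)^*$, $(LR)^*$, $(MM)^*$, $D$, $\check D$ and $E$. The link of $(LR)^*$ is an edge, the links of $(LL)^*$ and $(RR)^*$ are paths of two edges, and the link of $[M]$ is a bigon. Delete all these vertices. The link of $D$ is then the vertex $v^l$ or the edge joining $v^l$ to $u^{a_1}$. Delete $D$, and likewise $\check D$.

Each remaining vertex, of kind $E$ or $(MM)^*$, has two walls lying between the points $a$, one for each order of these points. It also has two such walls between the points $b$. Each wall of the first pair spans exactly one square with each wall of the second pair. In the only case where there were two squares, one of them contained $[M]$. So we obtain a closed surface with four squares at every vertex, and its Euler characteristic is zero.

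An order of the points $a$, together with an order of the points $b$, orients the surface at a vertex. Crossing a wall reverses exactly one of the two directions so defined. By Lemma \ref{parity}, the quotient of the surface by $\Z_3$ is orientable.
\end{proof}

\begin{proposition}\label{klein}
For the class $(0,2,2,0)$ of type $\Xi_2$, we have $K/\Z_3\simeq\mathcal K$.
\end{proposition}

\begin{proof}
Delete $[L]$ and $[R]$. The kinds $F$, $G$, $(LM)^*$, $\check G$ and $(MR)^*$ remain. Call the following walls {\em horizontal}: the walls of $v$ in $F$ and $G$, the wall of $z$ and the lower wall in $(LM)^*$, and their up-down images. Call the other walls {\em vertical}.

Every vertex has two horizontal walls and two vertical ones, except that $F$ has four vertical ones. Each horizontal wall spans exactly one square with each vertical wall, and there are no other cells of dimension greater than one.

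So the kinds $F,G,(LM)^*$ span a closed surface of Euler characteristic zero, and so do $F,\check G,(MR)^*$. In $K/\Z_3$, these two surfaces meet along the circle formed by the two mirror edges of $F$. Going round this circle exchanges $a_1$ with $a_2$, and $b_1$ with $b_2$. Hence it exchanges the two vertical walls of $F$ in each surface. The circle is therefore one-sided in both surfaces, and both are Klein bottles.
\end{proof}

\section{Polynomials with at most two real critical points}\label{s2}

\subsection{Three contractible sets}
Table \ref{tab5} defines four lattices of rank three, each with a form $q$ having zero diagonal. The triples under $h$ and $q$ are the entries $12$, $13$, $23$. All roots are null except the indicated one, on which $q=-2$. The last two columns are used only in \S\ref{xi2}.

\begin{table}[ht]
\caption{The lattices $N_0,\dots,N_3$}\label{tab5}
\small
\begin{tabular}{|c|c|c|c|c|c|c|}
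\hline
&Basis&$h$&$q$&Non-null root&$m_b$&$m_a$\\ \hline
$N_0$&$v_1,v_2,v_3$&$0,0,0$&$-1,-1,-1$&none&$1,1,1$&$1,1,1$\\
$N_1$&$v_1,v_2,u$&$0,-1,-1$&$-1,0,0$&$u-v_1-v_2$&$1,1,1$&$0,0,-1$\\
$N_2$&$p,y,z$&$-1,-1,0$&$1,0,1$&$p-y$&$1,0,1$&$0,-1,0$\\
$N_3$&$z,n,e$&$-1,0,0$&$1,1,1$&$z-n$&$1,0,0$&$0,-1,0$\\ \hline
\end{tabular}
\end{table}

By the first line of (\ref{cross}), this list is closed under crossings, and the walls match as follows.
\begin{itemize}
\item The walls $v_i$ of $N_0$ are walls $u$ of $N_1$.
\item The walls $v_i$ and $u-v_i$ of $N_1$ are walls $z$ and $y$ of $N_2$.
\item The walls $p$, $p-z$, $p-y-z$ of $N_2$ are walls $z$, $e$, $n$ of $N_3$.
\end{itemize}
So a spindle has either poles $N_1$ and equator $N_0,N_2,N_2$, or poles $N_2$ and equator $N_1,N_3,N_3$.

\begin{proposition}\label{three}
The set $\Omega$ is contractible for the following three classes:
\begin{itemize}
\item[(i)] the class of strictly Morse polynomials of type $\Xi_2$ with $k=2$ and $b<a$ that contains the chamber obtained by cancelling all arms of $LLL$;
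\item[(ii)] the class $(1,1,0,0)$;
\item[(iii)] the class $(0,0,0,0)$.
\end{itemize}
Hence these classes are homotopy equivalent to $\LL_0$.
\end{proposition}

\begin{proof}
{\em Starting chambers.} For (ii), cancel the three edges $a_i\to b_i$ in the graph with Card 432. In this class the minimum is always the lower point, since the Morse complex is acyclic \cite[\S1.4]{V1}. In both (i) and (ii), the starting chamber has the lattice $N_0$ in the gap between its two real points.

For (iii), cancel also $o\to a_0$. We get a distinguished basis consisting of $N_0$ and a root $w$ with $q(w,w)$ odd. Move $w$ to the first place; the number $q(w,w)$ stays odd. All three starting chambers are $S_3$-invariant.

{\em All walls come from Table \ref{tab5}.} In (i) and (ii), the form $q$ takes only the values $0$ and $-2$ on roots in the middle gap. By (\ref{conj}), in an outer gap such a value changes by a square, up to sign. So a root that is null in an outer gap is inactive for the intervening point, and it is null in the middle gap too. Thus all phantom values can be moved to the middle gap.

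In (iii), crossing the walls of $N_j$ preserves the decomposition $U=\Z w+N_j$ and the oddness of $q(w,w)$. A root with an odd coefficient at $w$ has odd $q$. A non-zero even coefficient occurs only if $U=D_4$ and $j=0$, for the roots $\pm(2w\pm v_1\pm v_2\pm v_3)$, and then $q\equiv2\pmod4$. So all null roots lie in $N_j$.

{\em Deletions.} A vertex $N_3$ lies in the three cubes $(e,z,n)$, $(z,e,n)$ and $(z,n,e)$. They belong to two cells of the form spindle $\times$ segment, which meet in the middle cube. Crossing $n$, $e$, $z$ in turn in the middle cube leads to $N_2$, $N_1$, $N_0$. So this cube contains no other vertex $N_3$.

Each of the two 4-cells contains exactly one other vertex $N_3$. That vertex belongs to all faces of the 4-cell that contain our vertex and do not lie in the middle cube. So, whichever vertices $N_3$ have already been deleted, the link is a triangle with at most two 3-balls attached along it. Delete all vertices $N_3$.

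The link of $N_2$ is now the bigon $(y,z)$, or its side corresponding to the square that contains $N_0$. Delete all vertices $N_2$. The vertices $N_1$ are then leaves, and we delete them too. The remaining complex is connected and consists of isolated vertices $N_0$, so it is a point.
\end{proof}

\subsection{Passport $(0,1,1,0)$, type $\Xi_2$}\label{xi2}
Start from the chamber of Proposition \ref{three}(i). Formulas (\ref{cross}) give the values of $m_a$ and $m_b$ in Table \ref{tab5}, where $q=q_{\{b\}}$. They also give $g(a,b)=0$ in $N_1,N_2,N_3$. So these three chambers admit the order $a<b$ as well.

In the gap $\{a\}$ we have $q_{\{a\}}=q+m_a\otimes m_a+m_b\otimes m_b$. Exactly one new wall appears there in each of the three chambers, and it belongs to the non-null root of the table.

These walls lead to chambers $V_2^+$, $W_2^+$, $Y_2^+$ respectively. Their data are those of Table \ref{tab3} with one more basic vector $e$. This vector is orthogonal to the others for both $h$ and $q_\emptyset$, and has $q_\emptyset(e,e)=-1$ and $m(e)=(1,-1)$.

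The other walls of these chambers are those of \S\ref{ext4}, and crossing them does not affect $e$. The only wall of $e$ spans exactly one cell with each cell formed by the other walls. So these chambers form a collar, which collapses along the edges $e$.

What remains is the complex of Proposition \ref{three}(i). Hence $\Omega$ is contractible, and the class is equivalent to $\LL_0$.

\subsection{Passport $(0,1,1,0)$, type $\Xi_1$}
Cancel $o\to a'$ in $V_1$. We get a chamber $V_1^+$. Here $V_1^+$, $W_1^+$, $Y_1^+$ are defined as in \S\ref{xi2}, but with $m(e)=(1,0)$.

The walls $e^r$ of $V_1^+$ and $W_1^+$ lead to chambers $H_1$ and $H_2$. Their data differ from those of $V_1^+$ and $W_1^+$ only in that $h(v,e)=q_\emptyset(v,e)=-m_a(v)$ for the first two basic vectors $v$. The kinds $Y_1^+$ and $H_2$ are up-down invariant. All walls, up to the up-down involution, are listed below.
\[
\begin{array}{ll}
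V_1^+: & u_i^l\mapsto W_1^+;\quad e^r\mapsto H_1.\\
H_1: & u_i^l\mapsto H_2;\quad e^r\mapsto V_1^+.\\
W_1^+: & z^l\mapsto V_1^+;\quad y^l,n^l\mapsto Y_1^+;\quad e^r,z^r\mapsto H_2.\\
Y_1^+: & y^l,n^l\mapsto W_1^+;\quad e^r,n^r\mapsto\check W_1^+.\\
H_2: & z^l\mapsto H_1;\quad z^r\mapsto\check H_1;\quad y^l,n^l\mapsto\check W_1^+;\quad e^r,(z+e)^r\mapsto W_1^+.
\end{array}
\]
The link of $V_1^+$ is a cone over a bigon. After $V_1^+$ is deleted, the link of $H_1$ is a bigon. Delete these two kinds and their up-down images.

Every remaining vertex has four walls: $y^l$, $e^r$, one more left wall and one more right wall. The last two span no square. The first two span a square, which spans exactly one cube with each of the last two. So the cubes form a closed chain glued along opposite faces, and $K/\Z_3\simeq S^1$.

In view of fact (a), this completes the proof of Theorem \ref{t1}. \qed

\begin{remark}\label{card}
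For each kind of chamber, let $\nu$ be its number of orders, $d$ its number of distinguished bases up to signs, and $s$ the order of its symmetry group. The invariant Card of a class must equal $(k+1)\sum\nu d/s$, the sum being over its kinds. For every class with $k=2,4,6$, our lists give the value that was found by computer in \cite{V1}. For example,
\begin{gather*}
630=7(15+33+33+9),\qquad 952=7(8+48+48+2+15+15),\\
365=5(1+9+9+15+9+10+10+10),\qquad 470=5\bigl(8+2(3+16+24)\bigr),\\
255=3(1+16+32+18+3+9+6),\qquad 186=3\bigl(6+16+2(3+9+8)\bigr).
\end{gather*}
\end{remark}

\section{Isotopy classification of strictly Morse polynomials}\label{strict}

By Lemma \ref{contr}, the strictly Morse polynomials also have a dual complex. Its cells are the cells of $K$, each taken with a compatible order of the values at the real critical points. The isotopy classes are the components of its quotient by $\Z_3$. For $k\ge4$ this group acts freely, and a kind with $\nu$ orders and $s$ symmetries gives $2\nu/s$ vertices of the quotient. The case $k=8$ is settled in \cite{V1}.

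\subsection{Six real critical points}
In $Z$ and in $(LMR)^*$, both mirror walls exist for every order. One exchanges the roles of two points $b$, the other those of two points $a$, and each leads to a mirror image of the chamber. So these vertices form 4-cycles, to which the vertices $[LR]$ are attached as leaves.

The number of orders is $4$ for $Z$ with $o,\check o$, it is $20$ for $Z$ with $o,a'$, and it is $76$ for $(LMR)^*$. We get $2$, $10$ and $38$ circles respectively.

The vertices $B_1$ are leaves. Each of the 16 vertices $B_2$ has exactly one mirror wall. This gives 8 trees.

For Card 630, all vertices are leaves except the 66 vertices $(LMM)^*$. Each of these has one lower wall. It is a mirror wall unless the lowest point $a$ belongs to the arm $L$, which happens for 30 vertices. This gives $30+36/2=48$ trees.

For Card 952, the vertices $[\xi\eta]$ are leaves. Each of the 96 vertices $(LLM)^*$ has one lower wall. For 16 of them it leads to $(MMM)^*$, and the other 80 are joined in pairs by mirror walls. The same holds for $(MRR)^*$ and its upper walls. Each of the 16 vertices $(MMM)^*$ has one lower and one upper wall. This gives $16+40+40=96$ trees.

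In total, there are $2+2\cdot8+2\cdot48=114$ classes of type $\Xi_1$ and $2\cdot10+38+96=154$ classes of type $\Xi_2$. Exactly 60 of them correspond to circles.

\subsection{Four real critical points}
In \S\ref{ext4}, every cell is compatible with every order of its chambers. For $V_2$ with $o,\check o$ there is only one order, so we get one circle. For $V_2$ with $o,a'$, the three positions of $a'$ give three circles.

For $V_1$, the two orders of $a,a'$ are connected through a mirror wall. The symmetry of $V_1$ preserves the order, so there is only one class. Its complex is again equivalent to a circle.

For the class $(0,2,2,0)$ of type $\Xi_1$, the deletions in the proof of Proposition \ref{torus} remain valid for each order. The links of $(LL)^*$ and $(RR)^*$ now become single edges. Each remaining vertex has one wall between the points $a$ and one between the points $b$, and these two walls span a square. There are 10 vertices $E$ and 6 vertices $(MM)^*$, so we get four disjoint squares.

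For the class $(0,2,2,0)$ of type $\Xi_2$, delete $[L]$ and $[R]$ as in Proposition \ref{klein}. Both horizontal walls of a vertex exist for every order, and the horizontal edges form 4-cycles. There are two such cycles of kind $F$. There are also two cycles of kinds $G,(LM)^*$ for each of the four positions of the isolated point $a$.

Each vertex $G$ or $(LM)^*$ now has exactly one vertical wall. If the isolated point is the lowest one, these walls attach the two cycles as collars to the cycles $F$.

For each of the other three positions, the vertical walls join $G$ to $(LM)^*$, and the squares form closed strips. Among these squares is the one remaining from the spindle of $[L]$. It is preserved by the symmetry of $[L]$, which fixes all real critical points. So the two cycles, which are mirror images of each other, lie in one strip.

Together with the up-down images, this gives $2+3+3=8$ circles. In total, there are $1+2\cdot1+4=7$ classes of type $\Xi_1$ and $2\cdot3+8=14$ classes of type $\Xi_2$. Exactly 17 of them correspond to circles.

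\subsection{At most two real critical points}
For type $\Xi_1$ the Morse complex is acyclic, so the two real critical values never coincide. The four classes of Morse polynomials therefore consist of strictly Morse ones.

For type $\Xi_2$ and the order $b<a$, \S\ref{xi2} shows that the class of Proposition \ref{three}(i) is the only one.

For the order $a<b$, collapse the collar of \S\ref{xi2}. The kinds $N_1,N_2,N_3$ remain. The wall of a root with $m_a\neq0$ now lies below $a$, and the wall of a root with $m_b\ne0$ lies above $b$. Hence $N_1$ has no wall $u$, and $N_3$ has no square $(z,n)$. The link of $N_3$ consists of two bigons joined at $e$, either of which may be reduced to a side. So $N_3$ can be deleted.

Each $N_2$ then lies in one square, namely $(y,z)$. Each $N_1$ lies in the two squares $(u-v_i,v_i)$. The quotient by $\Z_3$ has only one vertex $N_1$. So we get one class, whose complex is equivalent to a circle.

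Altogether, $60+17+2=79$ classes are equivalent to $\SO\times S^1$, four are equivalent to $\LL_0$, and the others are equivalent to $\SO$. Theorem \ref{t2} is proved. \qed

\section{Proof of Theorem \ref{t3}}\label{mini}

The case $k=8$ was settled in \S\ref{s8}. The set $\Omega$ is connected for every class containing an $S_3$-invariant chamber, that is, for the classes equivalent to $\LL_r$.

Suppose that $\Omega$ is disconnected for one of the other classes with $k<8$. Then it has three components, and each contains exactly $2/s$ chambers of every kind with $s$ symmetries. We show that this is impossible.

The kinds $B_2$, $V_2$ and $(MM)^*$ have $s=2$. But for each of them, some cell of $K$ has two different vertices of that kind.

For $Z$, $(LMR)^*$ and $F$, both mirror walls of a chamber $C$ would lead to the same chamber. These walls belong to one root $u$, taken in two gaps $I\subset I'$. Modulo $T(C)$, the lattices $T$ of the two neighbouring chambers are spanned by $c_Iu$ and $c_{I'}u$. By (\ref{conj}), these two vectors differ by a non-zero combination of the $\Delta_i$. So the neighbours are different.

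For $W_1$, two chambers would be both the poles of a spindle and the ends of a mirror edge. By (\ref{cap}), the intersection of their lattices $T$ would have both rank 0 and rank 1.

For $W_1^+$, two chambers would be both the poles of the spindle $(y^l,z^l)$ and equatorial vertices of the spindle $(z^r,e^r)$. By (\ref{cap}), the intersection of their lattices would be both $\Z e$ and $\Z y$.

Up to the up-down involution, these cases cover all the classes. So there are $29+3\cdot8=53$ components. \qed

\section{A few problems}

{\bf 1.} Compute the analogous complexes for the other parabolic singularities $X_9$ and $J_{10}$, whose isotopy classes are listed in \cite{V3,V4}.

{\bf 2.} For $P_8$, we have seen that all components of the complement of the caustic are aspherical. Is this true for all parabolic singularities, and is there a proof that avoids listing the chambers?

\end{document}
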